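# A Blakers–Massey form of Quillen's Theorem B for lax functors of weak higher categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calvo, Cegarra and Heredia proved Quillen's Theorem B for lax functors between bicategories. We extend it to lax functors into weak ω‑categories (weak complicial sets), and we replace its hypothesis by an estimate that always holds. For two lax functors with a common target, the map from their comma object to the homotopy pullback lies in the saturated class generated by the pushout products of their transition maps. If these transition maps are $k$‑connected and $l$‑connected, the comparison map is therefore $(k+l+1)$‑connected. The bound is sharp. Theorem B and the classical Blakers–Massey theorem are both special cases.

## 1. Introduction

### Conventions

An ∞‑category is a quasi‑category, $\mathcal S$ is the ∞‑category of spaces, and $|K|$ is the homotopy type of a simplicial set $K$. Limits and colimits of spaces are homotopy limits and colimits. Those of simplicial sets are strict.

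For $-1\le k\le\infty$, a map is *$k$‑connected* if its homotopy fibres are $(k-1)$‑connected. Every map is $(-1)$‑connected, and the ∞‑connected maps are the equivalences. The *gap map* of a square of spaces is the map from its initial corner to the pullback. The *pushout product* of $u:A\to A'$ and $v:C\to C'$ is
$$u\,\square\, v:\ (A'\times C)\sqcup_{A\times C}(A\times C')\longrightarrow A'\times C'.$$

A class of maps of spaces is *saturated* if it contains the equivalences and is closed under composition, cobase change, and colimits in the arrow category. Examples are the $n$‑connected maps and the $h_*$‑equivalences for a homology theory $h_*$. We write $\langle\Sigma\rangle$ for the saturated class generated by a set $\Sigma$.

### Previous results

Let $\Phi:\mathcal A\to\mathcal B$ be a lax functor of bicategories. Extending Quillen [Q], Calvo, Cegarra and Heredia [CCH, Theorem 5.4] proved that the slices $\Phi{\downarrow}b$ model the homotopy fibres of $\mathrm B\Phi$ if and only if all transition maps $\mathrm B(\Phi{\downarrow}b)\to \mathrm B(\Phi{\downarrow}b')$ are equivalences. The strongest related results I know are the following.

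- Homotopy pullback versions are due to Barwick–Kan [BK] for categories, Mazel‑Gee [MG] for ∞‑categories, and Cegarra–Heredia–Remedios [CHR] for a lax and an oplax functor of bicategories.
- Ara [A] proved the fibre and pullback versions for strict functors of strict ω‑categories.
- Gepner–Heine [GH] proved Theorem B for functors of weak $(\infty,\infty)$‑categories. Heine [H, Theorem 4.4.5] gives a pullback version.
- Moerdijk–Nuiten [MN] treat actions of simplicial categories by equivalences of a Bousfield localization.

Each of these assumes that the transition maps on one side are equivalences, possibly after a localization. Above dimension two they concern functors rather than lax functors. We remove both restrictions.

### New results

Call a simplicial set $Y$ *inner complicial* if it has a set of simplices, called *thin*, which contains the degenerate simplices and satisfies the following condition.

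> If $0<i<n$ and a horn $\Lambda^n_i\to Y$ sends every simplex containing the vertices $i-1,i,i+1$ to a thin simplex, then the horn has a thin filler.

This is part of Verity's definition of a weak complicial set [V], the simplicial model of weak ω‑categories. Examples include ∞‑categories, Street nerves of strict ω‑categories [V], and Duskin nerves of bicategories [Gu].

We consider **arbitrary** simplicial maps $f:X\to Y$ and $g:Z\to Y$. They need not preserve thinness, and this is the simplicial form of laxness. For instance, simplicial maps between Duskin nerves are exactly the normal lax functors.

Let $\sigma\in Y_n$ have vertices $\sigma_0,\dots,\sigma_n$. The $m$‑simplices of $Y_{/\sigma}$ are the maps $\Delta^m\star\Delta^n\to Y$ that restrict to $\sigma$ on $\Delta^n$. Put
$$f/\sigma=X\times_YY_{/\sigma},\qquad\text{and dually}\qquad \sigma\backslash g=Y_{\sigma/}\times_YZ .$$
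If $Y$ is inner complicial, edges $p:b\to b'$ and $q:c\to c'$ define *transition maps*
$$p_*:\ |f/b|\xleftarrow{\ \simeq\ }|f/p|\longrightarrow|f/b'|,\qquad\quad q^*:\ |c'\backslash g|\xleftarrow{\ \simeq\ }|q\backslash g|\longrightarrow|c\backslash g| .$$
The backward arrows are equivalences by Lemma 4.1.

The *comma object* $f{\downarrow}g$ is the diagonal of the bisimplicial set
$$(m,n)\longmapsto X_m\times_{Y_m}Y_{m+1+n}\times_{Y_n}Z_n ,\tag{1}$$
formed using front and back faces. The maps $\Delta^n\times\Delta^1\to\Delta^n\star\Delta^n$ give a canonical homotopy between its two projections to $Y$. Hence there is a gap map
$$\gamma_{f,g}:\ |f{\downarrow}g|\longrightarrow |X|\times_{|Y|}|Z| .$$

**Theorem 1.** *Let $Y$ be inner complicial, and let $f:X\to Y$ and $g:Z\to Y$ be any simplicial maps. Then*
$$\gamma_{f,g}\in\big\langle\, p_*\,\square\, q^*\ :\ p,q\text{ edges of }Y\,\big\rangle .$$
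*In particular, if all $p_*$ are $k$‑connected and all $q^*$ are $l$‑connected, then $\gamma_{f,g}$ is $(k+l+1)$‑connected.*

The one‑sided case gives Theorem B for lax functors in all dimensions, together with its homological versions.

**Corollary 2.** *Let $Y$ and $f$ be as in Theorem 1. Let $W$ be a saturated class with the two‑out‑of‑three property, such as the equivalences or the $h_*$‑equivalences. The following are equivalent.*

1. *Every $p_*$ lies in $W$.*
2. *For every vertex $b$, the canonical map from $|f/b|$ to the homotopy fibre of $|f|$ over $b$ lies in $W$.*
3. *For every $g:Z\to Y$, the map $\gamma_{f,g}$ lies in $W$.*

We also prove the estimate for the exact constructions of [CCH], where lax functors need not be normal. We use the notation of that paper for classifying spaces and Grothendieck constructions.

**Theorem 3.** *Let $\Phi:\mathcal A\to\mathcal B$ be a lax functor of small bicategories, and let $\mathfrak G:\mathcal B^{\rm op}\to\mathbf{Bicat}$ be a lax bidiagram. The gap map of*
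$$\begin{array}{ccc}\mathrm B\!\int_{\mathcal A}\mathfrak G\Phi&\longrightarrow&\mathrm B\!\int_{\mathcal B}\mathfrak G\\ \downarrow&&\downarrow\\ \mathrm B\mathcal A&\longrightarrow&\mathrm B\mathcal B\end{array}\tag{2}$$
*lies in $\langle \mathrm Bp_*\,\square\,\mathrm Bq^*\rangle$. Here $p:b\to b'$ and $q:c\to c'$ range over the 1‑cells of $\mathcal B$, and $p_*:\Phi{\downarrow}b\to\Phi{\downarrow}b'$ and $q^*:\mathfrak G_{c'}\to\mathfrak G_c$ are the induced homomorphisms. If all $\mathrm Bp_*$ are $k$‑connected and all $\mathrm Bq^*$ are $l$‑connected, the gap map is $(k+l+1)$‑connected.*

For $\mathfrak G=\mathcal B(-,b)$, the square (2) is the square of [CCH, Theorem 5.4], and $k=\infty$ gives the main implication of that theorem. The case $l=\infty$, $\mathcal A=[0]$ is [CCH, Theorem 4.3].

To my knowledge, the two‑sided estimate is new even for ordinary categories, and Corollary 2 is new for lax functors into higher categories even when $W$ is the class of equivalences. Section 6 shows that the bound is sharp and proves a homological converse. It also gives homotopy pullbacks in which neither family of transition maps consists of equivalences. The papers [CHR, A, GH, H] use other models of comma objects, and I do not prove comparisons with those models.

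The use of factorization systems and pushout products to express excision comes from Anel–Biedermann–Finster–Joyal [ABFJ]. Lemma 4.1 is a weak analogue of the main step in Ara and Maltsiniotis's simplicial proof of Theorem A for strict ω‑categories [AM].

## 2. The estimate for diagrams of spaces

We use the following standard facts [L, §5.2.8 and Proposition 5.5.5.7]. Let $\Sigma$ be a set of maps of spaces, let $\mathcal L=\langle\Sigma\rangle$, and let $\mathcal R=\Sigma^\perp$ be the class of maps right orthogonal to $\Sigma$.

- The pair $(\mathcal L,\mathcal R)$ is a factorization system. In particular $\mathcal L={}^\perp\mathcal R$, and $\mathcal L\cap\mathcal R$ consists of the equivalences.
- Both classes are closed under composition and retracts, and $\mathcal R$ is closed under base change.
- (Cancellation.) If $u,vu\in\mathcal L$, then $v\in\mathcal L$. If $v,vu\in\mathcal R$, then $u\in\mathcal R$.
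- The pointwise classes form a factorization system on any functor category.

We also need two properties of pushout products. First,
$$u\,\square\, v\in\langle u\rangle .\tag{3}$$
Indeed, for $v:C\to C'$ the maps $u\times C$ and $u\times C'$ are colimits of constant diagrams with value $u$. The second is the composite of a cobase change of the first with $u\,\square\,v$, so cancellation applies.

Second, the fibres of $u\,\square\, v$ are the joins of the fibres of $u$ and $v$ [ABFJ, §3.2]. Hence $u\,\square\, v$ is $(k+l+1)$‑connected if $u$ is $k$‑connected and $v$ is $l$‑connected. The connectivity statements in Theorems 1 and 3 therefore follow from the statements about saturated classes.

Let $\mathcal C$ be a small ∞‑category, and let $F:\mathcal C\to\mathcal S$ and $G:\mathcal C^{\rm op}\to\mathcal S$ be functors. Write $F\otimes G$ for the coend $\int^bF(b)\times G(b)$, and put $h_b=\mathcal C(-,b)$. The coend preserves colimits in each variable, and
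$$F\otimes h_b=F(b),\qquad \mathcal C(b,-)\otimes G=G(b),\qquad F\otimes1=\operatorname{colim}F,\qquad 1\otimes1=|\mathcal C| .$$
The maps $F\to1$ and $G\to 1$ give a square with gap map
$$\gamma(F,G):\ F\otimes G\longrightarrow \operatorname{colim}F\times_{|\mathcal C|}\operatorname{colim}G .$$

Call a functor *locally constant* if it sends all morphisms to equivalences. The inclusion of the locally constant functors in $\operatorname{Fun}(\mathcal C,\mathcal S)$ has a left adjoint $L$, given by left Kan extension along $\mathcal C\to|\mathcal C|$. Let $\eta:F\to LF$ be the unit.

**Lemma 2.1.** *The map $\gamma(F,G)$ is equivalent to $\eta\otimes G:F\otimes G\to LF\otimes G$.*

*Proof.* Constant functors are locally constant, so $\operatorname{colim}\eta$ is an equivalence. By naturality of $\gamma$, it suffices to show that $\gamma(M,G)$ is an equivalence when $M$ is locally constant.

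Its source and target preserve colimits in $G$, because colimits of spaces are stable under base change. So we may take $G=h_b$. The assertion is then that $M(b)$ is the fibre of $\operatorname{colim}M\to|\mathcal C|$ over $b$. This is descent for spaces [L, Theorem 6.1.3.9]. ∎

**Lemma 2.2.** *Let $(\mathcal L,\mathcal R)$ be a factorization system on $\mathcal S$. Let $F,H:\mathcal C\to\mathcal S$ satisfy $F(p)\in\mathcal L$ and $H(p)\in\mathcal R$ for every morphism $p$. Then*
$$\eta^*:\operatorname{Nat}(LF,H)\to\operatorname{Nat}(F,H)$$
*is an equivalence.*

*Proof.* Factor a given $\varphi:F\to H$ as $F\xrightarrow{i}M\xrightarrow{r}H$, with $i$ pointwise in $\mathcal L$ and $r$ pointwise in $\mathcal R$. For $p:b\to b'$ we have
$$M(p)\,i_b\simeq i_{b'}F(p)\in\mathcal L,\qquad r_{b'}M(p)\simeq H(p)\,r_b\in\mathcal R .$$
By cancellation, $M(p)\in\mathcal L\cap\mathcal R$. So $M$ is locally constant.

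Apply this first to $\eta:F\to LF$, which is allowed because equivalences lie in $\mathcal R$. The universal property of $LF$ gives a map $s:LF\to M$ under $F$, and shows that $rs\simeq\mathrm{id}$ under $F$. Thus $\eta$ is a retract of $i$, and so $\eta$ is pointwise in $\mathcal L$.

Now return to a general $\varphi=ri$. Since $\eta$ is left orthogonal to $r$, the square
$$\begin{array}{ccc}\operatorname{Nat}(LF,M)&\longrightarrow&\operatorname{Nat}(LF,H)\\ \downarrow&&\downarrow\\ \operatorname{Nat}(F,M)&\longrightarrow&\operatorname{Nat}(F,H)\end{array}$$
is a pullback. The left map is an equivalence because $M$ is locally constant. The point $\varphi$ is the image of $i$, so the fibre of the right map over $\varphi$ is contractible. This holds for every $\varphi$. ∎

**Theorem 2.3.** *For all $F$ and $G$,*
$$\gamma(F,G)\in\big\langle F(p)\,\square\, G(q):\ p,q\text{ morphisms of }\mathcal C\big\rangle .$$

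*Proof.* Let $w:U\to V$ be right orthogonal to all the maps $F(p)\,\square\,G(q)$. By Lemma 2.1, we must show that $\eta\otimes G$ is left orthogonal to $w$.

The functor $-\otimes G$ has right adjoint $U\mapsto U^G=\operatorname{Map}(G(-),U)$. So we must show that $\eta$ is left orthogonal to $U^G\to V^G$. Fix a map $LF\to V^G$ and put
$$H=LF\times_{V^G}U^G .$$
What has to be proved is that
$$\operatorname{Nat}_{/LF}(LF,H)\longrightarrow\operatorname{Nat}_{/LF}(F,H)\tag{4}$$
is an equivalence.

Let $(\mathcal L,\mathcal R)$ be the factorization system generated by the maps $F(p)$. For $q:c\to c'$, consider
$$U^{G(c)}\longrightarrow V^{G(c)}\times_{V^{G(c')}}U^{G(c')} .\tag{5}$$
By adjunction, $F(p)$ is left orthogonal to (5) if and only if $F(p)\,\square\,G(q)$ is left orthogonal to $w$. Hence (5) lies in $\mathcal R$.

Since $LF(q)$ is an equivalence, $H(q)$ is the base change of (5) along $LF(c)\to V^{G(c)}$. So $H(q)\in\mathcal R$.

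By Lemma 2.2, $\operatorname{Nat}(LF,H)\to\operatorname{Nat}(F,H)$ is an equivalence. It lies over the equivalence $\operatorname{Nat}(LF,LF)\to\operatorname{Nat}(F,LF)$. The induced map from the fibre over $\mathrm{id}$ to the fibre over $\eta$ is (4), which is therefore an equivalence. ∎

## 3. From simplicial maps to diagrams

In this section $Y$ is any simplicial set. Choose a functorial inner anodyne map $Y\to\widehat Y$ to an ∞‑category. It is bijective on vertices. Let $\Delta_{/Y}$ be the category of simplices of $Y$.

We use a theorem of Joyal, proved in [S] and [C, §7.3]: *the initial vertex functor $\lambda:\Delta_{/Y}\to\widehat Y^{\rm op}$ is the ∞‑categorical localization at the morphisms that preserve the initial vertex.* Dually, the last vertex functor $\Delta_{/Y}\to\widehat Y$ is the localization at the morphisms that preserve the last vertex. Restriction along a localization is fully faithful and does not change limits or colimits [C, §7.1].

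For a map $\pi:E\to Y$ and a simplex $\sigma:\Delta^n\to Y$, put $E_\sigma=\Delta^n\times_YE$. Call $\pi$ *right‑fibred* if $E_{\sigma_0}\to E_\sigma$ is a weak homotopy equivalence for every $\sigma$.

In that case the functor $\sigma\mapsto|E_\sigma|$ inverts the morphisms that preserve the initial vertex. It is therefore $\lambda^*G_E$ for a unique functor $G_E:\widehat Y^{\rm op}\to\mathcal S$. We have $G_E(c)=|E_c|$, and an edge $q:c\to c'$ acts by
$$G_E(q):\ |E_{c'}|\longrightarrow|E_q|\xleftarrow{\ \simeq\ }|E_c| .\tag{6}$$

For any map $f:X\to Y$, put
$$F_X=\operatorname*{colim}_{x\in\Delta_{/X}}\widehat Y(fx_0,-):\ \widehat Y\to\mathcal S .$$

**Proposition 3.1.** *If $E\to Y$ is right‑fibred, then $|X\times_YE|\simeq F_X\otimes G_E$, naturally in $X$ and $E$. The gap map $|X\times_YE|\to|X|\times_{|Y|}|E|$ is equivalent to $\gamma(F_X,G_E)$.*

*Proof.* We have
$$F_X\otimes G_E=\operatorname*{colim}_{x\in\Delta_{/X}}G_E(fx_0)=\operatorname*{colim}_{x\in\Delta_{/X}}|E_{fx}|\simeq|X\times_YE| .$$
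The last step holds because the source of a simplicial map is the homotopy colimit of its pullbacks to the simplices of the target [GJ, Lemma IV.5.2].

Clearly $G_Y\simeq1$. Also $F_Y(b)\simeq\operatorname{colim}h_b\simeq *$, since $\lambda$ is a localization. Naturality with respect to $X\to Y$ and $E\to Y$ now identifies the two squares. ∎

Define a *slice of $Y$ at $b$* to be a right‑fibred map $E\to Y$ with a vertex $e$ over $b$, satisfying the following condition. There is a homotopy $E\times\Delta^1\to E$ from the identity to the constant map at $e$, whose edge at $e$ is invertible in $\widehat E$.

**Proposition 3.2.** *If $(E,e)$ is a slice at $b$, then the map $h_b\to G_E$ classified by $e$ is an equivalence. In particular $|X\times_YE|\simeq F_X(b)$.*

*Proof.* The homotopy extends to a natural transformation $\theta:\mathrm{id}\to\mathrm{const}_e$ on $\widehat E$. By naturality, composition with $\theta_e$ is a null‑homotopic self‑map of the nonempty space $\widehat E(x,e)$. It is also an equivalence. So $e$ is terminal in $\widehat E$.

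The comma category of $\Delta_{/E}\to\Delta_{/Y}$ over $\sigma$ is the category of simplices of $E_\sigma$. Hence $\sigma\mapsto|E_\sigma|$ is the left Kan extension of the terminal functor on $\Delta_{/E}$. For any $P:\widehat Y^{\rm op}\to\mathcal S$ we obtain
$$\operatorname{Nat}(G_E,P)\simeq\operatorname{Nat}(\lambda^*G_E,\lambda^*P)\simeq\lim_{x\in\Delta_{/E}}P(\pi x_0)\simeq\lim_{\widehat E^{\rm op}}P\pi\simeq P(b).$$
The composite is evaluation at $e$, so the Yoneda lemma finishes the proof. ∎

Let $(E,e)$ and $(E',e')$ be slices at $b$ and $b'$. Proposition 3.2 and the Yoneda lemma give two consequences.

**(Y1)** The map $u\mapsto G_{E'}(u)(e')$ is a bijection $\pi_0\widehat Y(b,b')\to\pi_0E'_b$.

**(Y2)** If $\psi:G_E\to G_{E'}$ sends $e$ into the component corresponding to $u$, then $F_X\otimes\psi$ is equivalent to $F_X(u)$.

## 4. Proof of Theorem 1 and Corollary 2

Let $Y$ be inner complicial. Then $Y^{\rm op}$ is also inner complicial, so each statement below has a dual.

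**Lemma 4.1.** *For every $\sigma\in Y_n$, the restriction $r:Y_{/\sigma}\to Y_{/\sigma_0}$ has a section $s$, and there is a homotopy from $\mathrm{id}$ to $sr$ over $Y_{/\sigma_0}$. Consequently $f/\sigma\to f/\sigma_0$ is a homotopy equivalence for every $f$. Dually, so is $\sigma\backslash g\to\sigma_n\backslash g$ for every $g$.*

*Proof.* Write $0',\dots,n'$ for the vertices of $\Delta^n$. Call a simplex $\Delta^m\star\Delta^n\to Y$ of $Y_{/\sigma}$ *good* if its face spanned by $[m]\cup\{0'\}\cup S$ is thin for every nonempty $S\subseteq\{1',\dots,n'\}$. Degenerate simplices of $Y_{/\sigma}$ are good, because these faces are then degenerate.

*Claim.* Let $K\subseteq K'$ be simplicial sets. Let $V$ be a set of vertices of $K'$ that contains the last vertex of every simplex not in $K$. Let $v:K'\to Y_{/\sigma_0}$ be a map, and let $u:K\to Y_{/\sigma}$ be a lift of $v|_K$ that sends every simplex with last vertex in $V$ to a good simplex. Then $u$ extends to a lift of $v$ with the same property.

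To prove the claim, attach the nondegenerate simplices of $K'$ not in $K$ in order of dimension. For such an $m$‑simplex $x$, we must extend a given map
$$(\partial\Delta^m\star\Delta^n)\cup(\Delta^m\star\{0'\})\longrightarrow Y$$
to a good simplex. The missing faces come in pairs $[m]\cup S$ and $[m]\cup\{0'\}\cup S$, indexed by the nonempty sets $S\subseteq\{1',\dots,n'\}$. We add these pairs in order of $|S|$, making the second face of each pair thin.

At stage $S$, the part of $[m]\cup\{0'\}\cup S$ already defined is the horn at $0'$. This is an inner horn, and the neighbours of $0'$ are $m$ and $\min S$. A face of the horn containing these three vertices has the form $A\cup\{0'\}\cup S'$, with $m\in A\subseteq[m]$ and $\min S\in S'\subseteq S$. There are two cases.

- If $A=[m]$, then $S'\ne S$, and the face was made thin at an earlier stage.
- If $A\neq[m]$, then $x|_A$ has the same last vertex as $x$, and this vertex lies in $V$. So the lift of $x|_A$ is good, and the face is thin.

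The horn therefore has a thin filler. This proves the claim.

Apply the claim with $K=\emptyset$, $K'=Y_{/\sigma_0}$, $v=\mathrm{id}$, and $V$ the set of all vertices. We obtain a section $s$ all of whose values are good.

Apply it again to $Y_{/\sigma}\times\partial\Delta^1\subseteq Y_{/\sigma}\times\Delta^1$, with $u=(\mathrm{id},sr)$, $v=r\circ\mathrm{pr}$, and $V$ the set of vertices over $1\in\Delta^1$. This gives the homotopy.

The section and the homotopy lie over $Y$, so they pull back along $f$. ∎

We also record a contraction of $Y_{/\sigma}$. Consider the degeneracies $\Delta^m\star\Delta^0\star\Delta^n\to\Delta^m\star\Delta^n$ that send the middle vertex to $0'$. Precomposition with them defines a retraction $Y_{/\sigma}\star\Delta^0\to Y_{/\sigma}$. This gives a homotopy from the identity of $Y_{/\sigma}$ to the constant map at the vertex $e_\sigma=s_0\sigma$. Its edge at $e_\sigma$ is degenerate.

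**Proof of Theorem 1.** Put $E=\mathrm{id}_Y{\downarrow}g$, mapping to $Y$ by the first projection. Then $X\times_YE=f{\downarrow}g$. In particular $E_\tau=\tau{\downarrow}g$ for each simplex $\tau:\Delta^m\to Y$.

*Step 1: $E\to Y$ is right‑fibred, and $G_E(q)\simeq q^*$.*

The diagonal of a bisimplicial set is the homotopy colimit of its rows. Applied to (1), this gives an equivalence
$$|f{\downarrow}g|\simeq\operatorname*{colim}_{x\in(\Delta_{/X})^{\rm op}}|fx\backslash g| ,$$
natural in $X$ and $Z$ over $Y$.

Take $f=\tau:\Delta^m\to Y$. By Lemma 4.1, the diagram on the right inverts the morphisms that preserve the last vertex. So it factors through the localization $(\Delta_{/\Delta^m})^{\rm op}\to[m]^{\rm op}$. Since $0$ is terminal in $[m]^{\rm op}$, the canonical map $|\tau_0\backslash g|\to|\tau{\downarrow}g|$ is an equivalence.

The case $m=0$ gives $|c\backslash g|\simeq|E_c|$ for each vertex $c$. The general case then shows that $E_{\tau_0}\to E_\tau$ is a weak equivalence.

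For an edge $q:c\to c'$, the canonical maps from $|c\backslash g|$ and $|c'\backslash g|$ to the colimit $|E_q|$ agree after restriction to $|q\backslash g|$. So (6) is identified with $q^*$.

*Step 2: every morphism of $\widehat Y$ is homotopic to an edge $p$ of $Y$, and $F_X(p)\simeq p_*$.*

The dual of the case $m=0$ above gives $|f/b|\simeq|f{\downarrow}b|$, naturally in $X$. Let $X$ range over the simplices of $Y$. We find that $Y_{/b}$ and $\mathrm{id}_Y{\downarrow}b$ define equivalent functors on $\Delta_{/Y}$. By Step 1, $Y_{/b}\to Y$ is right‑fibred. The contraction above shows that $(Y_{/b},e_b)$ is a slice at $b$.

The vertices of $Y_{/b'}$ over $b$ are the edges $p:b\to b'$. The 2‑simplex $s_1p$ is an edge of $Y_{/b'}$ from $p$ to $e_{b'}$, and it lies over $p$. So the bijection (Y1) sends the morphism $p$ to the component of the vertex $p$. Hence every morphism of $\widehat Y$ is homotopic to an edge.

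By Lemma 4.1, the map $Y_{/p}\to Y_{/b}$ is an equivalence over every simplex of $Y$. So $Y_{/p}\to Y$ is right‑fibred, and we obtain
$$\psi:\ G_{Y_{/b}}\xleftarrow{\ \simeq\ }G_{Y_{/p}}\longrightarrow G_{Y_{/b'}} .$$
By Proposition 3.1, $F_X\otimes\psi\simeq p_*$. The vertex $s_0p$ of $Y_{/p}$ maps to $e_b$ on the left and to $p$ on the right. By (Y2), $F_X(p)\simeq p_*$.

*Step 3: the gap map.*

The second projection $E\to Z$ is a weak equivalence. Indeed, for fixed $n$ in (1) it is the map $\coprod_{z\in Z_n}Y_{/gz}\to Z_n$, and each $Y_{/gz}$ is contractible.

The canonical homotopy makes $|E|\to|Z|$ an equivalence over $|Y|$, and it pulls back to the canonical homotopy of $f{\downarrow}g$. So $\gamma_{f,g}$ is equivalent to the gap map $|X\times_YE|\to|X|\times_{|Y|}|E|$. By Proposition 3.1, this is $\gamma(F_X,G_E)$. Theorem 2.3 and Steps 1 and 2 complete the proof. ∎

**Proof of Corollary 2.** The map in condition 2 is the gap map $|f/b|\to|X|\times_{|Y|}|Y_{/b}|$. By Steps 2 and 3, both this map and $\gamma_{f,b}$ are equivalent to $\gamma(F_X,h_b)$. By Lemma 2.1, the latter is $\eta_b:F_X(b)\to LF_X(b)$.

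Condition 1 implies condition 3 by Theorem 1 and formula (3). Condition 3 implies condition 2 by taking $g=b$. Finally, $\eta_{b'}F_X(p)\simeq LF_X(p)\,\eta_b$, and $LF_X(p)$ is an equivalence. So condition 2 implies condition 1 by two‑out‑of‑three. ∎

In particular, if all the $f/b$ are weakly contractible, then $f$ is a weak equivalence. This is Theorem A for lax functors into weak ω‑categories.

## 5. Proof of Theorem 3

Let $N\mathcal B$ be the geometric nerve, whose $n$‑simplices are all lax functors $z:[n]\to\mathcal B$. Thus $\mathrm B\mathcal B=|N\mathcal B|$. Put $Y=N\mathcal B$, $X=N\mathcal A$ and $E=N\int_{\mathcal B}\mathfrak G$. We regard objects and 1‑cells of a bicategory as normal vertices and edges of its nerve.

We quote three facts from [CCH]. None of them requires a hypothesis on transition maps.

**(B1)** For every lax functor $\Phi$, we have $N\int_{\mathcal A}\mathfrak G\Phi=X\times_YE$ (Lemma 3.3). In particular $E_z=N\int_{[n]}\mathfrak Gz$.

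**(B2)** The embedding of the fibre over $0$ gives an equivalence $\mathrm B\mathfrak G_{z_0}\simeq|E_z|$ (Lemma 4.4). Under these equivalences, the map $|E_{z\alpha}|\to|E_z|$ induced by $\alpha:[m]\to[n]$ is homotopic to $\mathrm Bz_{0,\alpha(0)}^*$ (Part 3 of the proof of Theorem 4.3).

**(B3)** On $\mathcal B{\downarrow}b=\int_{\mathcal B}\mathcal B(-,b)$ there is an oplax transformation $\theta$ from the identity to the constant functor at $e_b=(1_b,b)$. Its component at $e_b$ is the identity 1‑cell (proof of Lemma 5.2).

*Step 1: the functor $G_E$.* The unit constraints of $\mathfrak G$ and $z$ give a pseudo transformation $1\Rightarrow z_{0,0}^*$. So $\mathrm Bz_{0,0}^*$ is homotopic to the identity [CCH, Lemma 4.2]. By (B2), the map $E\to Y$ is right‑fibred, and $G_E(q)\simeq\mathrm Bq^*$ for every 1‑cell $q$. By (B1) and Proposition 3.1, the gap map of (2) is $\gamma(F_X,G_E)$.

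*Step 2: the functor $F_X$.* By Step 1, $E^b=N(\mathcal B{\downarrow}b)$ is right‑fibred over $Y$.

The transformation $\theta$ defines a lax functor $(\mathcal B{\downarrow}b)\times[1]\to\mathcal B{\downarrow}b$ in the usual way (compare [CCG, Proposition 7.1]). It is the identity over $0$ and is constant over $1$. It sends $(u:d\to d',\,0\to1)$ to $\theta_{d'}\circ u$, and its remaining constraints are built from associators and the naturality cells of $\theta$.

Its nerve is a homotopy from the identity of $E^b$ to the constant map at $e_b$. The edge at $e_b$ is the 1‑cell $1\circ1$. A unit constraint gives a 2‑simplex identifying this edge with the identity in $\widehat{E^b}$. Hence $(E^b,e_b)$ is a slice at $b$.

By (B2), the fibre of $E^{b'}$ over $b$ has homotopy type $\mathrm B(\mathcal B(b,b'))$. Moreover (Y1) sends a 1‑cell $p:b\to b'$ to the component of $1_{b'}\circ p\cong p$. So every morphism $b\to b'$ of $\widehat Y$ is homotopic to a 1‑cell.

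The 2‑functor $p_*:\mathcal B{\downarrow}b\to\mathcal B{\downarrow}b'$ lies over $\mathcal B$ and sends $e_b$ to $(p\circ1_b,b)$, which is in that same component. Its pullback along $\Phi$ is $p_*:\Phi{\downarrow}b\to\Phi{\downarrow}b'$. By (Y2), $F_X(p)\simeq\mathrm Bp_*$.

*Step 3: non‑normal vertices.* A general vertex $v$ of $Y$ is a monad on some object $b$. Let $z$ be the totally degenerate 2‑simplex on $v$, and modify it as follows. Replace $z_{1,1}$ by $1_b$, the unit cell $\widehat z_1$ by the identity, and the cells $\widehat z_{i,1,1}$ and $\widehat z_{1,1,j}$ by unit constraints.

The result is again a lax functor. The axioms not involving $z_{1,1}$ are unchanged, and the others follow from naturality and coherence of the unit constraints. This 2‑simplex has vertices $v,b,v$, and its long edge is degenerate. So $v$ is a retract of $b$ in $\widehat Y$.

It follows that every morphism of $\widehat Y$ is a retract of a morphism between normal vertices, and hence of a 1‑cell. So each generator $F_X(u)\,\square\,G_E(u')$ in Theorem 2.3 is a retract of some $\mathrm Bp_*\,\square\,\mathrm Bq^*$. Theorem 2.3 now gives Theorem 3. ∎

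For $\mathfrak G=\mathcal B(-,b)$, the gap map of (2) is $\eta_b$. The last argument in the proof of Corollary 2 therefore also recovers the converse implication of [CCH, Theorem 5.4].

## 6. Sharpness and further consequences

Suppose $\mathcal C$ is the free category on a directed graph. Then $F\otimes G$ is obtained from $\coprod_vF(v)\times G(v)$ by attaching, for each edge $v\to w$, a cylinder along
$$F(v)\times G(v)\longleftarrow F(v)\times G(w)\longrightarrow F(w)\times G(w).\tag{7}$$
Indeed, $\operatorname{Map}(F\otimes G,U)=\operatorname{Nat}(F,U^G)$. A natural transformation on such a category consists of a map for each vertex and a homotopy for each edge.

### The bound is sharp

Let $P$ and $Q$ be nerves of finite posets. Take $Y=\Delta^1$, $X=P\star\Delta^0$ and $Z=\Delta^0\star Q$, with the evident maps to $\Delta^0\star\Delta^0=Y$. The transition maps of the nondegenerate edge are $|P|\to*$ and $|Q|\to*$. By (7), the gap map is
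$$|P|*|Q|\longrightarrow * .$$
For $|P|=S^k$ and $|Q|=S^l$, the transition maps are $k$‑connected and $l$‑connected. The gap map $S^{k+l+1}\to *$ is not $(k+l+2)$‑connected. So the bound in Theorem 1 cannot be improved for any finite $k$ and $l$, even for finite posets.

### A two‑sided converse

For homological conditions, the hypothesis on all pairs $p,q$ is exactly what is needed for a conclusion that is stable under restriction.

**Proposition 6.1.** *Let $\mathcal C$, $F$, $G$ be as in Section 2, with $\mathcal C$ connected. Let $W$ be the class of $h_*$‑equivalences, or the class of maps whose relative homology vanishes in degrees $\le n$. The following are equivalent.*

1. *$F(p)\,\square\,G(q)\in W$ for all morphisms $p$ and $q$.*
2. *$\gamma(F\varphi,G\varphi)\in W$ for every functor $\varphi:\mathcal K\to\mathcal C$ from a small ∞‑category.*

*Proof.* The class $W$ is saturated, so 1 implies 2 by Theorem 2.3.

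Assume 2, and fix $p$ and $q$. Choose a zigzag $K_0\to\mathcal C$ from the target of $q$ to the source of $p$, where $K_0$ is a path with oriented edges. Form $K_q$ by attaching at the first end an incoming edge that maps to $q$. Form $K_p$ by attaching at the other end an outgoing edge that maps to $p$. Put $K=K_p\cup_{K_0}K_q$. All four graphs are contractible.

Let $S$ and $T$ be the colimits of $F$ and $G$ restricted to $K_0$. Attaching the edge $p$ leaves the colimit of $G$ unchanged, and changes that of $F$ by a cobase change $u:S\to S'$ of $F(p)$. Dually, attaching $q$ changes only the colimit of $G$, by a cobase change $v:T\to T'$ of $G(q)$. So the gap maps for $K_0,K_p,K_q,K$ have targets
$$S\times T,\qquad S'\times T,\qquad S\times T',\qquad S'\times T'.$$
By (7), their sources form a pushout square.

Hence the gap map for $K$ is the pushout of the other three gap maps, followed by $u\,\square\,v$. By cancellation, $u\,\square\,v\in W$. This map is a cobase change of $F(p)\,\square\,G(q)$, so the two maps have the same relative homology. ∎

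### Homotopy pullbacks beyond Theorem B

**Corollary 6.2.** *In Theorem 1, let $\ell$ be a prime. Suppose that all homotopy fibres of the maps $p_*$ have the $\mathbb Z[1/\ell]$‑homology of a point, and all homotopy fibres of the maps $q^*$ have the $\mathbb Z/\ell$‑homology of a point. Then $\gamma_{f,g}$ is an equivalence.*

*Proof.* All these fibres are connected. Those of the first kind have $\ell$‑power torsion reduced integral homology. Those of the second kind have uniquely $\ell$‑divisible reduced integral homology. The join of one fibre of each kind is simply connected, and it is acyclic by the Künneth theorem. So it is contractible. Thus every $p_*\,\square\,q^*$ is an equivalence, and Theorem 1 applies. ∎

For example, in the sharpness construction take $|P|$ and $|Q|$ to be Moore spaces for two different primes. The comma object is then the homotopy pullback, although neither $p_*$ nor $q^*$ is an equivalence for the nondegenerate edge.

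### The Blakers–Massey theorem as a special case

Let $B\leftarrow A\to C$ be a span of spaces with pushout $D$. Let $\mathcal C$ be the ∞‑category with space of objects $B\sqcup C$ whose only noninvertible morphisms go from $b\in B$ to $c\in C$, with $\mathcal C(b,c)$ the fibre of $A\to B\times C$. Its complete Segal space is $B\sqcup A^{\sqcup n}\sqcup C$ in degree $n$, so $|\mathcal C|$ is the double mapping cylinder $D$. Put
$$F=\operatorname*{colim}_{b\in B}\mathcal C(b,-),\qquad G=\operatorname*{colim}_{c\in C}\mathcal C(-,c).$$
Then $\gamma(F,G)$ is the map $A\to B\times_DC$. Apart from equivalences, the maps $F(p)$ and $G(q)$ are inclusions of points into the fibres of $A\to C$ and $A\to B$.

If $A\to C$ is $m$‑connected and $A\to B$ is $n$‑connected, with $m,n\ge0$, these inclusions are $(m-1)$‑connected and $(n-1)$‑connected. Theorem 2.3 then says that $A\to B\times_DC$ is $(m+n-1)$‑connected. This is the classical Blakers–Massey theorem. The refinement in [ABFJ], which has a fibrewise hypothesis and holds in any ∞‑topos, is not claimed here.
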